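# Adiabatic soliton dynamics in the ABS spinor model with a complex potential: a proof, and a counterexample to the slope criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Alexeeva–Barashenkov–Saxena (ABS) nonlinear Dirac equation with a slowly varying complex potential. We prove that a soliton of small charge moves as a relativistic particle of variable mass for any prescribed number of periods of the potential. The velocity may be relativistic, the charge may change by an arbitrarily large factor, and no spectral stability is assumed. For the sinusoidal $\mathcal{PT}$-symmetric potential with equal wave numbers, the charge is an exponential function of the normalized momentum, which extends a known first-order formula to all orders. Finally, we exhibit solitons whose momentum–velocity curve has negative slope everywhere and which keep their shape for as many periods as desired.

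## 1. Introduction

A complex potential with an even real part and an odd imaginary part is $\mathcal{PT}$-symmetric [1] and describes a medium with balanced gain and loss. Solitons in such media are usually studied with collective coordinates (CCs). For the nonlinear Schrödinger (NLS) equation, Kominis [2] obtained in this way a particle of variable mass, and found that the logarithm of the mass is linear in the velocity when the gain is proportional to the force.

Mertens, Sánchez-Rey and Quintero [3] developed a five-CC theory for the ABS spinor model [4] in the potential $-V_0\cos kx-iW_0\sin lx$. To first order in $W_0$, at nonrelativistic velocities and for $l=k$, they showed that charge and energy oscillate in phase with the momentum. Their simulations showed long-lived solitons despite large charge oscillations. They also supported an empirical criterion [5, 6], according to which a negative slope of the normalized momentum as a function of the velocity is sufficient for instability. The later study [7] of real potentials likewise rests on an ansatz and simulations.

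Particle dynamics has been proved for NLS solitons [8, 9] and for pseudo-relativistic Hartree solitons [10] in slowly varying real potentials. These proofs need an energy that is coercive near the soliton, whereas the Dirac energy has infinitely many negative directions. The spectral results for small Dirac solitons in [11, 12] concern Soler-type models without a potential. We know of no earlier justification of the CC picture for the ABS equation.

In this paper we give one for solitons of small charge (Theorem 1). It holds for the full field equation, for general smooth complex potentials, and without expansion in the velocity or in the accumulated gain. We then show that a negative slope does not signal the breakdown of the soliton (Theorem 2).

The modulation scheme follows [8, 9, 13]. The separation of particles from antiparticles borrows from the Foldy–Wouthuysen transformation and space-adiabatic theory [14, 15]; see [16] for nonlinear wave packets. Our main step is to perform this separation, with exponential accuracy, for the equation linearized at the soliton. Reversing the sign of the antiparticle energy then gives a coercive functional.

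Section 2 states the main theorem and Section 3 proves it. Section 4 treats periodic potentials and the criterion, and Section 5 concludes.

## 2. ABS spinor model with a slowly varying complex potential

For $\Psi=(u,v)^T$ we consider

$$i\Psi_t=D(-i\partial_x)\Psi-N(\Psi)+[V(\epsilon x)+i\epsilon W(\epsilon x)]\Psi, \tag{1}$$

$$D(\xi)=\begin{pmatrix}-\xi&-1\\-1&\xi\end{pmatrix},\qquad N(\Psi)=\begin{pmatrix}u^*v^2\\ v^*u^2\end{pmatrix},\qquad A=D'(\xi).$$

Here $V$ and $W$ are real, smooth and bounded with all their derivatives. The equation is locally well posed in $\mathcal X=\{\Psi\in H^1: x\Psi\in L^2\}$, and solutions continue while the $H^1$ norm is bounded. The charge, momentum and energy are

$$Q[\Psi]=\int|\Psi|^2,\quad P[\Psi]=\operatorname{Im}\int\Psi^\dagger\Psi_x,\quad E[\Psi]=\int\big[\Psi^\dagger D\Psi-\operatorname{Re}(uv^*)^2+V|\Psi|^2\big].$$

For $V=W=0$ and $1/\sqrt2<\omega<1$, the soliton at rest [4] is $e^{-i\omega t}\Psi_\omega$, where $\Psi_\omega=(u_\omega,-u_\omega^*)^T$ and

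$$u_\omega=\frac{\sqrt{2(1-\omega)}\;\operatorname{sech}\kappa x\;(1-i\lambda\tanh\kappa x)}{\sqrt{1-6\lambda^2\tanh^2\kappa x+\lambda^4\tanh^4\kappa x}},\qquad \kappa=\sqrt{1-\omega^2},\quad\lambda=\frac{\kappa}{1+\omega}. \tag{2}$$

The formulas in [3] for its charge $Q$ and rest mass $M$ can be written as

$$\omega=\frac{\cosh(Q/4)}{\sqrt{\cosh(Q/2)}},\qquad M=2\sqrt2\,\operatorname{arsinh}\!\big(\sqrt2\sinh(Q/4)\big),\qquad \frac{dM}{dQ}=\omega .$$

The mass per unit charge $m=M/Q$ therefore satisfies

$$\omega<m<1,\quad Q\frac{dm}{dQ}=\omega-m,\quad \omega=1-\frac{Q^2}{32}+O(Q^4),\quad m=1-\frac{Q^2}{96}+O(Q^4). \tag{3}$$

A boost with rapidity $\beta$, velocity $w=\tanh\beta$ and $\gamma=\cosh\beta$ gives the solution $e^{-i\omega t/\gamma}S_{p,Q}(x-wt)$, where

$$S_{p,Q}(x)=e^{i\omega x\sinh\beta}e^{\beta A/2}\Psi_\omega(\gamma x).$$

Its energy is $M\gamma$ and its momentum is $M\sinh\beta$. We label it by its charge and its normalized momentum $p=P/Q=m\sinh\beta$.

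Let $q$ be the soliton position, $s=\epsilon q$ and $\sigma=\epsilon t$. The particle equations to be justified are

$$\frac{ds}{d\sigma}=w=\frac{p}{\sqrt{p^2+m(Q)^2}},\qquad \frac{dp}{d\sigma}=-V'(s),\qquad \frac{dQ}{d\sigma}=2W(s)Q. \tag{4}$$

They are the point-particle limit of the CC equations of [3]. We denote by $(\bar s,\bar p,\bar Q)$ their solution with initial value $(s_0,p_0,\nu)$, and by $\bar w$ its velocity.

**Theorem 1.** *Fix $s_0,p_0\in\mathbb R$ and $T,\delta>0$. There are $c,C,\nu_0>0$ with the following property. Let*

$$0<\nu\le\nu_0,\qquad e^{-c/\nu}\le\epsilon\le\nu^{2+\delta},\qquad h=\epsilon/\nu^2 . \tag{5}$$

*For initial data in a nonempty open set $\mathcal O\subset\mathcal X$, described in Section 3.5, the solution of (1) exists for $0\le t\le T/\epsilon$. On this interval there are $C^1$ functions $q,p,Q,\phi$ such that*

$$\big\|\Psi-e^{-i\phi}S_{p,Q}(\cdot-q)\big\|\le Ch\,\|S_{p,Q}\|\quad\text{in both }L^2\text{ and }L^\infty, \tag{6}$$

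$$|\epsilon q-\bar s|+|p-\bar p|+|Q/\bar Q-1|+|\dot q-\bar w|\le Ch. \tag{7}$$

*Moreover, $Q[\Psi]$, $P[\Psi]$ and $E[\Psi]$ differ by at most $Ch\nu$ from $\bar Q$, $\bar Q\bar p$ and $\bar Q\big[\sqrt{\bar p^2+m(\bar Q)^2}+V(\bar s)\big]$.*

*If $\delta>1$ and $V'(s_0)=W(s_0)=0$, then $\mathcal O$ contains the unperturbed soliton $S_{p_0,\nu}(x-s_0/\epsilon)$. The constants are uniform for $V,W$ in bounded subsets of $C_b^\infty$.*

The condition $V'(s_0)=W(s_0)=0$ holds at the centre of every $\mathcal{PT}$-symmetric potential. The internal time scale of the soliton is $\nu^{-2}$, so (5) reaches almost to the adiabatic threshold $h\sim1$. Since $h$ may be smaller than any power of $\nu$, the theorem resolves $m(Q)$ to all orders. A direct Gronwall estimate would lose a factor $e^{C/h}$.

## 3. Modulation theory

We write $(f,g)=\operatorname{Re}\int f^\dagger g$, $\|f\|^2=(f,f)$ and $\langle\xi\rangle=\sqrt{1+\xi^2}$. Constants do not depend on $\nu$ or $\epsilon$, and $\nu_0$ is decreased whenever necessary.

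### 3.1. Equations of motion

Put $Q=\nu n$ and $z=(s,p,n)$. For $\sigma\le T$, the solution of (4) stays well inside the box

$$\mathcal B:\quad |s-s_0|\le T+1,\quad |p-p_0|\le T\|V'\|_\infty+1,\quad |\ln n|\le 2T\|W\|_\infty+1 .$$

All estimates below are uniform on $\mathcal B$. We set

$$\Psi=\nu\,e^{-i\phi+ip(x-q)}f(y,\tau),\qquad y=\nu(x-q),\quad \tau=\nu^2t, \tag{8}$$

and define $\alpha_1,\dots,\alpha_4$ by

$$\dot q=w+\nu\alpha_1,\qquad \dot\phi+p\dot q=\omega/\gamma+pw+V(s)+\nu^2\alpha_2,$$

$$\dot p=-\epsilon V'(s)+\nu^3\alpha_3,\qquad \dot n=2\epsilon W(s)n+\nu^2\alpha_4 .$$

With $Z=(w,-V'(s),2W(s)n)$, this gives

$$z_\tau=hZ(z)+(h\nu\alpha_1,\nu\alpha_3,\alpha_4). \tag{9}$$

Equation (1) becomes

$$f_\tau=-i[H_0f-N(f)+\tilde Vf]+h\tilde Wf+(\alpha_1\partial_y+i\alpha_2-i\alpha_3y)f, \tag{10}$$

where, with $\xi=-i\partial_y$,

$$H_0=\nu^{-2}[D(p+\nu\xi)-w(p+\nu\xi)-\omega/\gamma],$$

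$$\tilde V=\nu^{-2}[V(s+h\nu y)-V(s)-h\nu yV'(s)],\qquad \tilde W=W(s+h\nu y).$$

The soliton corresponds to $\varphi(y)=\nu^{-1}e^{-ipy/\nu}S_{p,Q}(y/\nu)$. Since its charge is $\nu n$ and its normalized momentum is $p$,

$$H_0\varphi=N(\varphi),\qquad \|\varphi\|^2=n,\qquad (\xi\varphi,\varphi)=0. \tag{11}$$

Let $b_\pm(p)$ be real unit eigenvectors of $D(p)$ with eigenvalues $\pm\langle p\rangle$, and let $f_\pm=b_\pm^Tf$. With a suitable choice of signs, in this basis

$$A=\frac1{\langle p\rangle}\begin{pmatrix}p&1\\1&-p\end{pmatrix},\qquad N(gb_+)_+=\frac{|g|^2g}{2\langle p\rangle^2}. \tag{12}$$

Fix $\ell>0$ with $\gamma n\ell\le1$ on $\mathcal B$. Let $\mathcal C$ consist of the functions $F(y;z,\nu)$ that are smooth up to $\nu=0$, holomorphic in $|\operatorname{Im}y|<2\ell$, and rapidly decreasing in this strip, uniformly, with all derivatives in $(y,z,\nu)$. Let $\mathcal C_0$ be the subclass with $F_-=0$ at $\nu=0$.

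By (2) and (3), $\varphi\in\mathcal C_0$. At $\nu=0$ we have $\gamma=\langle p\rangle$ and

$$\varphi=ab_+,\qquad a=\tfrac n4\sqrt{2\gamma}\,\operatorname{sech}(\gamma ny/4).$$

### 3.2. Norms and the Hessian

Write $H_0=d_+\pi_++d_-\pi_-$, where $\pi_\pm(\xi)$ are the eigenprojections of $D(p+\nu\xi)$ and

$$d_\pm=\nu^{-2}[\pm\langle p+\nu\xi\rangle-w(p+\nu\xi)-\omega/\gamma].$$

By (3),

$$w=p/\langle p\rangle+O(\nu^2),\qquad \langle p\rangle-wp-\omega/\gamma=\nu^2n^2/(32\gamma)+O(\nu^4). \tag{13}$$

Put $K(\xi)=\nu^{-2}(\langle\nu\xi\rangle-1)$. Subtracting from $\langle p+\nu\xi\rangle$ its tangent at $\xi=0$ and using (13), we find

$$d_+\asymp1+K,\qquad -d_-\asymp\nu^{-2}+K,\qquad |\partial_zd_\pm|\le C|d_\pm| . \tag{14}$$

We use three norms:

$$\|f\|_K^2=((1+K)f,f),\qquad \|f\|_D^2=\|f\|_K^2+\nu^{-2}\|f_-\|^2,\qquad [\![f]\!]^2=\|f\|_D^2+\|hyf\|^2 .$$

Because $|\pi_-(\xi)-\pi_-(0)|^2\le C\nu^2K(\xi)$, we have $\|f\|_D^2\asymp(|H_0|f,f)$. Also

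$$\|f\|_{H^{1/2}}\le C\|f\|_K,\qquad \|f\|_D\le C\nu^{-1}\|f\|_K,\qquad \|f\|_D\le C(\nu^{-1}\|f\|+\|f_y\|). \tag{15}$$

The relativistic kinetic energy has the representation [17, Theorem 7.12]

$$(Kf,f)=\iint|f(y+y')-f(y)|^2j(y')\,dy'dy,\qquad j\ge0,\quad\int y^2j=\tfrac12 .$$

It implies

$$\|\theta f\|_K\le C\|\theta\|_{C^1}\|f\|_K,\qquad \|fg\|_K\le C(\|f\|_\infty\|g\|_K+\|g\|_\infty\|f\|_K). \tag{16}$$

Finally, $(1+K)^{-1}\le C(\langle\xi\rangle^{-2}+\nu\langle\xi\rangle^{-1})$. Splitting the Fourier integral at $|\xi|=\Lambda\ge1$, as in [18], gives

$$\|f\|_\infty\le C(1+\nu\ln\Lambda)^{1/2}\|f\|_K+\Lambda^{-1/2}\|f_y\|. \tag{17}$$

The Hessian $H=H_0-N'(\varphi)$ is real-linear and symmetric. The tangent vectors to the soliton family are

$$e_1=-\varphi_y,\qquad e_2=-i\varphi,\qquad e_3=iy\varphi+\nu\partial_p\varphi,\qquad e_4=\partial_n\varphi .$$

Differentiating the first equation in (11), and using $H(iy\varphi)=\nu^{-1}(A-w)\varphi$, we obtain

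$$He_1=He_2=0,\qquad He_3,\,He_4\in\operatorname{span}_{\mathbb R}\{ie_1,ie_2\}. \tag{18}$$

The matrix $\Omega_{jk}=(e_j,ie_k)$ is antisymmetric, and $\Omega_{12}=0$ identically. At $\nu=0$ its only nonzero entries above the diagonal are $\Omega_{13}=-n/2$ and $\Omega_{24}=-1/2$. Hence $\Omega$ is uniformly invertible. We write $r\perp\mathcal T$ if $(r,ie_j)=0$ for $j=1,\dots,4$.

The limiting NLS Hessian is

$$\mathcal Hg=-\frac{g''}{2\gamma^3}+\frac{n^2g}{32\gamma}-\frac{a^2(2g+g^*)}{2\gamma^2}.$$

We use Weinstein's result [13]: its kernel is spanned by $a'$ and $ia$, and on $\{(g,a)=0\}$ the form $(\mathcal Hg,g)$ is nonnegative and vanishes only on this kernel.

**Lemma 1.**

(a) *For $F\in\mathcal C$ there are unique real coefficients $a_j$, smooth in $(z,\nu)$, and a unique $\chi\in\mathcal C_0$ such that $\chi\perp\mathcal T$ and $iH\chi+\sum a_je_j=F$.*

(b) *If $r\perp\mathcal T$, then $(|H_0|r,r)-(N'(\varphi)r,r)\ge C^{-1}\|r\|_D^2$.*

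*Proof.* (a) Let $\Sigma=\operatorname{diag}(1,\nu)$ in the basis $b_\pm$. By (12) and (13), $\Sigma H_0\Sigma$ is a first-order differential operator whose coefficients are smooth up to $\nu=0$. Its symbol at $\nu=0$ is

$$\begin{pmatrix}n^2/(32\gamma)&\xi/\gamma\\ \xi/\gamma&-2\gamma\end{pmatrix}.$$

Thus $\Sigma H\Sigma:H^1\to L^2$ is a smooth family of self-adjoint Fredholm operators. At $\nu=0$, eliminating the second component gives $\mathcal H$, so the kernel has dimension two. For small $\nu$ the kernel is therefore exactly the span of $\Sigma^{-1}e_1$ and $\Sigma^{-1}e_2$, and the inverse on its orthogonal complement is smooth in $(z,\nu)$.

By (18), the $a_j$ must solve $\sum_j a_j\Omega_{jk}=(F,ie_k)$. Then $F^\flat=-i(F-\sum a_je_j)$ is orthogonal to every $e_k$. We solve $\Sigma H\Sigma g=\Sigma F^\flat$ and put $\chi=\Sigma g$.

Iterating $g=(\Sigma H_0\Sigma)^{-1}\Sigma(F^\flat+N'(\varphi)\Sigma g)$ shows that $g$ and its parameter derivatives are Schwartz functions. The pair $(g,g^*)$ solves a linear ODE with an invertible constant leading matrix and bounded holomorphic coefficients. Integrating this ODE along vertical segments gives $g\in\mathcal C$, so $\chi\in\mathcal C_0$.

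For $\nu>0$ the vectors $He_3,He_4$ are independent, and they are orthogonal to $\chi$. By (18), $\chi$ is orthogonal to $ie_1$ and $ie_2$. A unique combination of $e_1,e_2$ can be added to meet the other two conditions.

(b) Suppose the bound fails. Then there are $\nu\to0$, convergent parameters $z$, and $r\perp\mathcal T$ with $(|H_0|r,r)=1$ and $\liminf(N'(\varphi)r,r)\ge1$. By (15), a subsequence converges weakly in $H^{1/2}$ and strongly in $L^2_{\rm loc}$. Since $\|r_-\|\le C\nu$, the limit has the form $gb_+$.

The potential term converges, so $g\ne0$. Locally uniformly, $d_+\to n^2/(32\gamma)+\xi^2/(2\gamma^3)$. Lower semicontinuity then gives $g\in H^1$ and $(\mathcal Hg,g)\le0$.

The orthogonality conditions pass to the limit. One of them is $(g,a)=0$, so $g$ lies in the kernel of $\mathcal H$. The others force $g=0$, because $\Omega$ is invertible. This is a contradiction. ∎

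### 3.3. The dressed soliton

Define

$$T_1=-\partial_y+h\nu\partial_s,\qquad T_2=-i,\qquad T_3=iy+\nu\partial_p,\qquad T_4=\partial_n .$$

These operators preserve $\mathcal C_0$, and $T_j\varphi=e_j$. Fix an integer $J\ge2+2/\delta$.

**Lemma 2.** *There are $\Phi=\varphi+\sum_{k=1}^Jh^k\chi_k$, with $\chi_k\in\mathcal C_0$ and $\chi_k\perp\mathcal T$, and $\alpha^0=\sum_{k=1}^Jh^k\alpha^{(k)}$, such that*

$$R=-i[H_0\Phi-N(\Phi)+\tilde V\Phi]+h\tilde W\Phi-hZ\cdot\partial_z\Phi-\sum_j\alpha^0_jT_j\Phi$$

*satisfies $\|\langle y\rangle R\|_{H^1}\le Ch^{J+1}$. Moreover $\alpha^{(1)}_3=\alpha^{(1)}_4=0$, and $\chi_1=0$ wherever $V'(s)=W(s)=0$.*

*Proof.* Expand $R$ in powers of $h$. The coefficient of $h^k$ vanishes if $iH\chi_k+\sum_j\alpha_j^{(k)}e_j=F_k$, where $F_k\in\mathcal C$ depends only on lower orders. Lemma 1(a) solves these equations in turn. The remainder does not contain $H_0$, and Taylor's formula bounds it.

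At first order, $F_1=W(s)\varphi-Z\cdot\partial_z\varphi$. This vanishes where $V'=W=0$, since $\varphi$ does not depend on $s$. Applying $Z\cdot\partial_z$ to the last two identities in (11) shows that $F_1$ is orthogonal to $ie_2=\varphi$ and to $ie_1=\xi\varphi$. Since $\Omega_{12}=0$, this gives $\alpha_3^{(1)}=\alpha_4^{(1)}=0$. ∎

### 3.4. Separation of particles and antiparticles

Let $H_\Phi=H_0-N'(\Phi)$ and $L=-iH_\Phi$. The next lemma is the only place where the lower bound on $\epsilon$ is used.

**Lemma 3.** *If the constant $c$ in (5) is small, there is a real-linear operator $\Pi(z)$ with the following properties.*

(a) *The operators $\Pi-\pi_-$ and $[\partial_y,\Pi]$ are $O(\nu^2)$ for the norms $\|\cdot\|$ and $\|\cdot\|_K$. Also $[\![\Pi f]\!]\le C[\![f]\!]$.*

(b) *If $|z_\tau|\le Ch$ and $p_\tau=-hV'(s)+O(\nu h^2)$, then $\|(\Pi_\tau-[L,\Pi])f\|_D\le Ch\|f\|_K$.*

(c) *If $U$ is real, $U(0)=0$ and $|U'(0)|+\|U''\|_\infty\le Ch^2$, then $\|[iU,\Pi]f\|_D\le Ch[\![f]\!]$.*

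*Proof. Step 1: an algebra of operators.* We regard real-linear operators as acting on $(f,f^*)$. Consider those that take wave number $\xi$ to $\xi+\eta$ with a $4\times4$ amplitude $Y(\eta,\xi)$, and put

$$\|Y\|_*=\sum_{j+k\le2}\int e^{\ell|\eta|}\sup_\xi|\partial_\eta^j\partial_\xi^kY(\eta,\xi)|\,d\eta .$$

The product $Y_1Y_2$ has amplitude $\int Y_1(\eta-\eta',\xi+\eta')Y_2(\eta',\xi)\,d\eta'$. Hence $\|Y_1Y_2\|_*\le C\|Y_1\|_*\|Y_2\|_*$.

Since $1+K(\xi+\eta)\le C\langle\eta\rangle^2(1+K(\xi))$, the norm of $Y$ for $\|\cdot\|$ or $\|\cdot\|_K$ is at most $C\int\langle\eta\rangle\sup_\xi|Y|\,d\eta$. The amplitudes of $yY$, $Yy$ and $[\partial_y,Y]$ are $i\partial_\eta Y$, $i(\partial_\eta-\partial_\xi)Y$ and $i\eta Y$. So these operators, as well as $y^2Y$ and $Yy^2$, have norms at most $C\|Y\|_*$.

Split $Y=Y_d+Y_o$, where $Y_o=\pi_+Y\pi_-+\pi_-Y\pi_+$. This splitting and its $z$-derivative are bounded for $\|\cdot\|_*$.

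*Step 2: absence of resonances at small transfer.* Let $L_0=-iH_0$. The map $Y\mapsto[L_0,Y]$ multiplies the blocks of $Y_o$ by $-i$ times

$$d_\pm(\xi+\eta)-d_\mp(\xi)\qquad\text{or}\qquad d_\pm(\xi+\eta)+d_\mp(-\xi),$$

and acts by conjugation on the remaining blocks.

The first expression has modulus at least $\nu^{-2}(2-\nu|\eta|)$. The second equals

$$\nu^{-2}\big\{\pm[\langle p+\nu\xi+\nu\eta\rangle-\langle p-\nu\xi\rangle]-w(2p+\nu\eta)-2\omega/\gamma\big\}.$$

The square bracket is at most $2|p|+\nu|\eta|$ in modulus. By (13), the second expression therefore has modulus at least

$$\nu^{-2}\big[2(\langle p\rangle-|p|)-2\nu|\eta|-C\nu^2\big].$$

Let $g_0=\min_{\mathcal B}(\langle p\rangle-|p|)>0$. For $\nu|\eta|\le g_0/4$, both expressions have modulus at least $g_0\nu^{-2}$, for every $\xi$. On this set their derivatives in $(\eta,\xi,z)$ are $O(\nu^{-2})$.

Choose a smooth even cutoff $\zeta$, equal to $1$ on $[-g_0/8,g_0/8]$ and supported in $[-g_0/4,g_0/4]$. Division by the above multipliers defines a map $\Gamma$, with off-diagonal values, such that

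$$[L_0,\Gamma Y]=\zeta(\nu\eta)Y_o,\qquad \|\Gamma\|+\|\partial_z\Gamma\|\le C\nu^2 .$$

*Step 3: block diagonalization.* Now take $Y=iN'(\Phi)$, so that $L=L_0+Y$. Analyticity of $\Phi$ gives $\|Y\|_*+\|\partial_zY\|_*\le C$. For off-diagonal $X$, set

$$\Delta=(Y+YX)_d,\qquad \Theta(X)=(Y+YX)_o-X\Delta .$$

The equation $X=-\Gamma\Theta(X)$ is a contraction on the unit ball of off-diagonal operators. Its solution obeys $\|X\|_*+\|\partial_zX\|_*\le C\nu^2$, and

$$L(1+X)-(1+X)(L_0+\Delta)=[L_0,X]+\Theta(X)=(1-\zeta(\nu\eta))\Theta(X)=:\mathcal R .$$

The amplitude of $\mathcal R$ vanishes for $|\eta|<g_0/(8\nu)$. The exponential weight therefore makes its norm for $\|\cdot\|_K$ at most $Ce^{-c_1/\nu}$, for some $c_1>0$. We require $c\le c_1$, so this norm is at most $C\epsilon=C\nu^2h$.

Define $\Xi$ by $\pi_-+\Xi=(1+X)\pi_-(1+X)^{-1}$. Since $\pi_-$ commutes with $L_0+\Delta$,

$$\|\Xi\|_*+\|\partial_z\Xi\|_*\le C\nu^2,\qquad [L,\pi_-+\Xi]=[\mathcal R(1+X)^{-1},\pi_-+\Xi].$$

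*Step 4: the time dependence of $\pi_-$.* The multiplier $\partial_p\pi_-$ is off-diagonal. Hence

$$\Pi_1=-\frac{i\nu^2V'(s)}{2\langle p+\nu\xi\rangle}(\pi_+-\pi_-)\partial_p\pi_-$$

solves $[L_0,\Pi_1]=-V'(s)\partial_p\pi_-$. Put $\Pi=\pi_-+\Xi+h\Pi_1$. Part (a) follows from Step 1, (15) and the boundedness of $[y,\Pi]$ on $L^2$. Next,

$$\Pi_\tau-[L,\Pi]=(p_\tau+hV')\partial_p\pi_-+z_\tau\cdot\partial_z(\Xi+h\Pi_1)-h[Y,\Pi_1]-[L,\pi_-+\Xi].$$

Each term is $O(\nu h)$ for $\|\cdot\|_K$, and (15) gives (b).

*Step 5: the commutator with $U$.* We have $\|U/\langle y\rangle^2\|_{C^1}\le Ch^2$. By Step 1 and (16), $iU\Xi$ and $\Xi iU$ are $O(h^2\nu^2)$ for $\|\cdot\|_K$, which suffices by (15).

The rest of $\Pi$ is a multiplier $B(\nu\xi)$, where $B'$ is a symbol of order $-2$. The inverse Fourier transform $\mathsf k$ of $B'$ thus satisfies $\langle y\rangle(|\mathsf k|+|\mathsf k'|)\in L^1$. The kernel of $[U,B]$ is

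$$i\,\frac{U(y)-U(y')}{y-y'}\;\mathsf k\Big(\frac{y-y'}{\nu}\Big).$$

The difference quotient is at most $Ch^2\langle y'\rangle\langle y-y'\rangle$, and its $y$-derivative is at most $Ch^2$. Young's inequality gives

$$\nu^{-1}\|[U,B]f\|+\|\partial_y[U,B]f\|\le Ch^2\|\langle y\rangle f\|\le Ch[\![f]\!].$$

With (15), this proves (c). ∎

### 3.5. Proof of Theorem 1

Write $f=\Phi(z)+r$ in (8), and put $\rho=c\,h\min(\nu,\sqrt{\nu h})$. The set $\mathcal O$ consists of the data of this form for which

$$|z-(s_0,p_0,1)|<h,\qquad r\perp\mathcal T,\qquad [\![r]\!]<\rho,\qquad \|r\|_{H^1}<1 .$$

Up to fixed changes of coordinates, the Jacobian of the four orthogonality conditions with respect to $(q,\phi,p,n)$ is $\Omega+O(h+\|r\|)$. By the implicit function theorem, $\mathcal O$ is open, and the decomposition with $r\perp\mathcal T$ persists, with $C^1$ parameters, while $r$ is small.

We work on the maximal subinterval of $0\le\tau\le T/h$ on which

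$$z\in\mathcal B,\qquad [\![r]\!]\le h,\qquad \|r\|_\infty\le\nu h . \tag{19}$$

For small $c$, these conditions hold strictly at $\tau=0$, by (17).

*The remainder equation.* Put $U=\tilde V+\alpha_3y$. Equations (9) and (10) give

$$r_\tau=Lr-iUr+\alpha_1r_y+G, \tag{20}$$

$$G=(h\tilde W+i\alpha_2)r+i[N(\Phi+r)-N(\Phi)-N'(\Phi)r]+R-\sum_j(\alpha_j-\alpha_j^0)T_j\Phi .$$

Differentiate $(r,ie_k)=0$ in time. By (18), $(Lr,ie_k)=-(r,H_\Phi e_k)=O(h\|r\|)$. The result is

$$[\Omega^T+O(h)](\alpha-\alpha^0)=O(h\|r\|+h^{J+1}).$$

With Lemma 2, it follows that

$$|\alpha-\alpha^0|\le C(h\|r\|+h^{J+1}),\qquad \alpha_1,\alpha_2=O(h),\qquad \alpha_3,\alpha_4=O(h^2). \tag{21}$$

Thus the hypotheses of Lemma 3(b) and (c) hold. By (15) and (16), the nonlinear part of $G$ has $[\![\cdot]\!]$-norm at most $C\nu^{-1}\|r\|_\infty[\![r]\!]$. Also $[\![T_j\Phi]\!]\le C$, since $T_j\Phi\in\mathcal C_0$. Hence

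$$[\![G]\!]\le C\mathcal G,\qquad \mathcal G:=h[\![r]\!]+\nu^{-1}h^{J+1}.$$

*The modified energy.* Set $r_2=\Pi r$, $r_1=r-r_2$ and

$$\mathcal E=(H_\Phi r_1,r_1)-(H_\Phi r_2,r_2)+\|hyr\|^2 .$$

By Lemma 3(a), and because $\|\pi_-r\|\le C\nu\|r\|_D$, the first two terms equal

$$(|H_0|r,r)-(N'(\varphi)r,r)+O(\nu+h)\|r\|_D^2 .$$

Lemma 1(b) now gives $\mathcal E\asymp[\![r]\!]^2$.

Each $r_j$ solves (20) with $G$ replaced by $G_j$, where $G_1=G-G_2$ and

$$G_2=\Pi G+(\Pi_\tau-[L,\Pi])r+[iU,\Pi]r-\alpha_1[\partial_y,\Pi]r .$$

By Lemma 3, $\|G_j\|_D\le C\mathcal G$. For $g=r_j$ we have $(H_\Phi g,Lg)=0$, so

$$\frac{d}{d\tau}(H_\Phi g,g)=((\partial_\tau H_\Phi)g,g)-2(H_\Phi g,iUg)+2\alpha_1(H_\Phi g,g_y)+2(H_\Phi g,G_j).$$

We bound the four terms in turn.

1. We have $\partial_\tau N'(\Phi)=O(h)$ and
$$\partial_\tau H_0=(\partial_\tau d_+)\pi_++(\partial_\tau d_-)\pi_-+p_\tau(d_--d_+)\partial_p\pi_- .$$
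By (14), the diagonal part contributes at most $Ch\|g\|_D^2$. The off-diagonal part contributes at most $Ch\nu^{-2}\|\pi_+g\|\,\|\pi_-g\|$. By Lemma 3(a), $\|\pi_-r_1\|+\|\pi_+r_2\|\le C\nu^2\|r\|$. So the first term is $O(h[\![r]\!]^2)$.

2. By (12) and (13), $|g^\dagger(A-w)g|\le C(\nu^2|g|^2+|g||g_-|)$. Therefore
$$\nu^{-1}\int h\langle y\rangle\,|g^\dagger(A-w)g|\,dy\le C[\![g]\!]^2. \tag{22}$$
Integration by parts gives $-2(H_0g,iUg)=-\nu^{-1}\int U'g^\dagger(A-w)g$. Since $|U'|\le Ch^2\langle y\rangle$, this is $O(h[\![r]\!]^2)$. The contribution of $N'(\Phi)$ is $O(h^2\|g\|^2)$, because $\Phi$ is localized.

3. The third term equals $\alpha_1((\partial_yN'(\Phi))g,g)=O(h\|g\|^2)$.

4. The last term is at most $C[\![r]\!]\mathcal G$.

It remains to differentiate $\|hyr\|^2$, which is justified by first truncating the weight. The operator $L_0$ contributes $2h^2\nu^{-1}\int y\,r^\dagger(A-w)r$, which is $O(h[\![r]\!]^2)$ by (22). The term $-iUr$ contributes nothing. The other terms contribute at most $C[\![r]\!]\mathcal G$. Altogether,

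$$\mathcal E_\tau\le Ch\,\mathcal E+C\nu^{-1}h^{J+1}\sqrt{\mathcal E}.$$

Since $h\le\nu^\delta$ and $J\ge2+2/\delta$, we have $\nu^{-1}h^J\le\nu h^2\le\rho$ for small $\nu$. Gronwall's inequality on $\tau\le T/h$ yields

$$[\![r]\!]\le C\rho, \tag{23}$$

with $C$ independent of $c$.

*Closing the bootstrap.* By (19), $\|\Psi\|_\infty\le C\nu$. The standard energy estimate for (1) then gives $\frac{d}{dt}\|\Psi\|_{H^1}\le C\nu^2\|\Psi\|_{H^1}$. This excludes blow-up. Since $\ln(1/\nu)\le\delta^{-1}\ln(1/h)$, it also gives $\|r_y\|\le e^{C_1/h}$.

Taking $\ln\Lambda=2(C_1+1)/h$ in (17), we obtain

$$\|r\|_\infty\le C(1+\nu/h)^{1/2}\rho+e^{-1/h}\le Cc\,\nu h+e^{-1/h}.$$

This is less than $\nu h/2$ if first $c$ and then $\nu_0$ are small. Likewise (23) gives $[\![r]\!]\le h/2$.

By (9) and (21), $dz/d\sigma=Z(z)+O(h)$. So $z$ stays within $Ch$ of the solution of (4), and hence in the interior of $\mathcal B$. Thus (19) holds up to $\tau=T/h$, and (7) follows.

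The difference $f-\varphi$ is $O(h)$ in $H^{1/2}$ and in $L^\infty$. Inserting this into (8) gives (6) and the estimates for $Q[\Psi]$, $P[\Psi]$ and $E[\Psi]$.

Finally, suppose $V'(s_0)=W(s_0)=0$. The unperturbed soliton corresponds to $r=-\sum_{k\ge2}h^k\chi_k$, which satisfies $r\perp\mathcal T$ and $[\![r]\!]\le Ch^2$. For $\delta>1$ we have $h^2/\rho=c^{-1}\sqrt{h/\nu}\to0$, so this soliton lies in $\mathcal O$. ∎

## 4. Periodic potentials

The potential of [3] corresponds to $\epsilon=k$, $V(s)=-V_0\cos s$ and $W(s)=-(W_0/k)\sin(ls/k)$. We take $V_0>0$, launch the soliton from $s=0$, and drop the bars. The identities below are exact for (4). In the regime of Theorem 1 they describe the field equation up to the stated errors.

### 4.1. Case $l=k$

The last two equations in (4) give

$$Q=Q(0)\,e^{\mu(p-p_0)},\qquad \mu=\frac{2W_0}{kV_0}. \tag{24}$$

This is the relativistic counterpart of the NLS invariant in [2]. To first order in $W_0$ it becomes $Q-Q(0)=\mu[P-P(0)]$, the formula of [3].

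With (24), $w$ is a function of $p$ alone, and

$$\int_0^pw(p')\,dp'-V_0\cos s$$

is conserved. So (4) is solved by quadratures. Since $w$ has the sign of $p$ and $|w|\ge|p|/\langle p\rangle$, the soliton is trapped if $\int_0^{p_0}w\,dp<2V_0$, and travels through the lattice if this integral exceeds $2V_0$.

For $P=pQ$ we find $dP/dp=Q(1+\mu p)$. Thus, beyond first order, momentum and charge are in phase only while $1+\mu p>0$.

### 4.2. Case $l\ne k$

For any $V$ and $W$, equations (3) and (4) give, for $E=Q(m\gamma+V)$,

$$\frac{dE}{d\sigma}=\Big(\frac\omega\gamma+pw+V\Big)\frac{dQ}{d\sigma},\qquad \frac\omega\gamma+pw\ge\omega\gamma>\frac1{\sqrt2}.$$

Hence, for $V_0\le1/\sqrt2$, energy and charge rise and fall together for every $l$. This was observed numerically in [3].

System (4) is reversible under $(s,\sigma)\to(-s,-\sigma)$. If $l/k$ is rational, it is also reversible about half the common period. An orbit that returns to $s=0$, or reaches that half period, is therefore periodic modulo the lattice. Its charge is restored in each cycle, however large the oscillation.

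### 4.3. The stability criterion

For $l=k$, equations (3) and (24) give the slope explicitly:

$$\frac{dw}{dp}=\frac{m\,[m+\mu p\,(m-\omega)]}{(p^2+m^2)^{3/2}}. \tag{25}$$

It is negative exactly when $\mu p<-m/(m-\omega)$. The criterion used in [3] predicts instability in that case. The sign of (25), however, plays no role in Theorem 1.

**Theorem 2.** *Fix an integer $n_0\ge1$. There are $c,C,\nu_0>0$ such that the following holds for $\nu\le\nu_0$ and*

$$l=k=W_0,\qquad V_0=\nu^3,\qquad e^{-c/\nu}\le k\le\nu^6,\qquad q(0)=0,\quad p(0)=-1,\quad Q(0)=\nu .$$

(a) *The curve $p(w)$ of (4) has negative slope at every point. The corresponding curve of the five-CC system of [3] has a branch of negative slope in each half of the first $n_0$ periods.*

(b) *The solution of (1) that starts at $S_{-1,\nu}$, or near it, crosses $n_0$ periods of the lattice and satisfies (6) and (7) throughout, with $h=k/\nu^2\le\nu^4$. Its charge oscillates by a factor that tends to $e^{4\sqrt2}$ as $\nu\to0$.*

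*Proof.* Here $V=-\nu^3\cos s$ and $W=-\sin s$ lie in a bounded subset of $C_b^\infty$. We apply Theorem 1 with $\delta=4$ and $T=10n_0$.

On this interval, (4) gives $p=-1+O(\nu^3)$ and $w=-2^{-1/2}+O(\nu^2)$. One period thus takes the slow time $2\sqrt2\pi+o(1)<10$. Integrating $d\ln Q/ds=2W/w$, and using (3) and (24), we obtain

$$\ln\frac Q\nu=2\sqrt2\,(1-\cos s)+O(\nu^2),\quad p=-1+\frac{\nu^3}2\ln\frac Q\nu,\quad w=-\frac{1+Q^2/192}{\sqrt2}+O(\nu^3). \tag{26}$$

This proves (b). Since $\mu=2\nu^{-3}$ and $m-\omega=Q^2/48+O(Q^4)$, the quantity $\mu p(m-\omega)$ tends to $-\infty$ uniformly along the periodic orbit. So (25) is negative everywhere on it.

The CC equations of [3, Section 3.1] contain integrals $I_j$ of the soliton profile against $\cos(kx)$ and $x\sin(kx)$. The profile has width $O(1/\nu)$. With $\varsigma=k^2/\nu^2\le\nu^{10}$, Taylor's formula gives, in the notation of [3],

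$$I_4=I_9=Q+O(\nu\varsigma),\qquad I_7=M-\omega Q+O(\nu\varsigma),\qquad W_0I_5,\ W_0I_8,\ \partial_\beta I_4=O(\nu\varsigma).$$

The phase equation decouples, and the algebraic equation gives $p:=P/Q=m\sinh\beta+O(\varsigma)$. The remaining equations become

$$\dot q=w(p,Q)+O(\varsigma),\qquad \dot p=-k[\nu^3+O(\varsigma)]\sin kq,\qquad \dot Q=-2kQ[1+O(\varsigma)]\sin kq .$$

By Gronwall's inequality, (26) holds for this system with additional errors $O(\varsigma)$. Between consecutive zeros of $\sin kq$, the momentum $p$ is strictly monotone. Its net change is of order $\nu^3$, while that of $\dot q$ is of order $\nu^2$ and has the opposite sign. The mean value theorem gives a branch of negative slope. ∎

The errors in (7) are $O(\nu^4)$ here, smaller than both variations. So the opposite changes of normalized momentum and velocity also occur in the solution of the field equation. The soliton keeps its shape to relative accuracy $O(k/\nu^2)$, which can be exponentially small in $1/\nu$.

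Equation (24) suggests another reading of the breakdowns simulated in [3]. There $\mu\approx41$ or $81$, and $p$ falls from about $0.05$ to nearly zero. The charge then drops so far that the soliton width $4/Q$ becomes comparable to $1/k$, and adiabaticity is lost. This explanation is heuristic, since those parameters lie outside our theorem.

## 5. Conclusions

We have proved that ABS solitons of small charge obey the variable-mass equations (4) in a slowly varying complex potential, at relativistic velocities and through large changes of charge. The proof separates particle and antiparticle modes up to an exponentially small error, and so needs no information on the spectral stability of the soliton.

For the sinusoidal potential, the first-order charge oscillation of [3] is replaced by the law (24). Theorem 2 shows that a negative slope of the momentum–velocity curve implies neither the deformation of the soliton nor the failure of the CC description within any given number of periods.

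The results have limits. The threshold $\nu_0$ is not explicit, and we do not claim that it includes the frequency $\omega=0.9$ used in [3]. The number of periods is arbitrary but fixed before $\nu$ is chosen, so instability on much longer time scales is not excluded. Extending Theorem 1 to solitons of large charge remains open.
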